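\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathbb N}
\newcommand{\CN}{\mathcal N}
\newcommand{\CM}{\mathcal M}
\newcommand{\GTM}{\mathfrak M}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ab}{\bar\alpha}
\newcommand{\pl}{\underline p}
\newcommand{\pu}{\overline p}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
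\newcommand{\Capa}{\mathrm{Cap}}

\begin{document}

\title[Schr\"odinger equations with a monotone source]{Semilinear Schr\"odinger equations with singular potentials: existence criteria for arbitrary monotone source terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_\mu=\Delta+\mu d_\Sigma^{-2}$, where $d_\Sigma$ is the distance to a compact submanifold $\Sigma$ of a bounded $C^2$ domain $\Omega\subset\R^N$. We characterize the positive measures $\tau$ on $\Omega\setminus\Sigma$ and $\nu$ on $\partial\Omega\cup\Sigma$ for which the problem $-L_\mu u=g(u)+\sigma\tau$, $\mathrm{tr}(u)=\sigma\nu$ is solvable for small $\sigma>0$. Here $g$ is any continuous nondecreasing function whose upper slope at the origin is below the first eigenvalue of $-L_\mu$. No convexity, homogeneity or growth condition is assumed, and the critical Hardy constant is allowed. As applications, we replace the sufficient growth conditions of Gkikas and Nguyen by necessary and sufficient ones, and we extend their capacity criterion from powers to doubling nonlinearities. We also show that no capacity criterion exists for general $g$.

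\medskip
\noindent\textit{Key words: Hardy potentials, source terms, measure data, testing conditions, capacities}

\medskip
\noindent\textit{Mathematics Subject Classification: 35J61, 35J10, 35J75, 35R06, 31B15}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and aim}
An elliptic equation with a superlinear source and measure data is solvable only if the data are small and not too concentrated. For $-\Delta u=u^p+\sigma\tau$ the second requirement is well understood. It was expressed by duality in \cite{BP} and by capacities in \cite{AP}. Kalton and Verbitsky \cite{KV} and Brezis and Cabr\'e \cite{BC} showed that it amounts to the pointwise inequality $\G[\G[\tau]^p]\le C\,\G[\tau]$, where $\G$ is the Green operator. These results depend on the convexity or the homogeneity of $u^p$.

The aim of this paper is to show that monotonicity of the source term is enough for a criterion of this kind. We work with the Schr\"odinger operators considered by Gkikas and Nguyen \cite{GN2}, which include the Laplacian.

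\subsection{Background and main results}
Throughout, $\Omega\subset\R^N$, $N\ge3$, is a bounded $C^2$ domain, and $\Sigma\subset\Omega$ is a compact $C^2$ submanifold without boundary whose dimension $k$ satisfies $0\le k<N-2$. If $k=0$ we take $\Sigma=\{0\}$. Write $d$ and $d_\Sigma$ for the distances to $\partial\Omega$ and $\Sigma$, and set
\[
L_\mu=\Delta+\frac{\mu}{d_\Sigma^2},\qquad H=\frac{N-k-2}{2},\qquad \alpha=H-\sqrt{H^2-\mu}.
\]
As in \cite{GN1,GN2}, \emph{we always assume that $\mu\le H^2$ and that the first eigenvalue $\lambda_\mu$ of $-L_\mu$ is positive}. The first eigenfunction $\phi$ satisfies $\phi\approx d\,d_\Sigma^{-\alpha}$, and we put $\mathrm dm=\phi\dd x$. We call $\mu=(\frac{N-2}{2})^2$ the \emph{critical case}; it occurs only when $\Sigma=\{0\}$.

Let $\G$ and $\K$ be the Green and Martin operators of $-L_\mu$ in $\Omega\setminus\Sigma$, and let $\mathrm{tr}$ be the boundary trace of \cite{GN1}. We consider the problem
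\begin{equation}\label{P}
-L_\mu u=g(u)+\tau\quad\text{in }\Omega\setminus\Sigma,\qquad \mathrm{tr}(u)=\nu,
\end{equation}
where $\tau\in\GTM(\Omega\setminus\Sigma;\phi)$ and $\nu\in\GTM(\partial\Omega\cup\Sigma)$. In the spirit of \cite{Ve}, we merge the data into one finite measure on $\Ob$ and write
\[
\omega=\phi\tau+\nu,\qquad \PP[\omega]=\G[\tau]+\K[\nu].
\]
We identify $\tau$, $\nu$ and the pair $(\tau,\nu)$ with the corresponding $\omega$. By \cite[Theorem 1.8]{GN1}, the notion of solution below coincides with that of weak solution in \cite{GN2}.

\begin{definition}
A \emph{solution with datum $\omega$} is a function $u$ such that $u,g(u)\in L^1(m)$ and
\begin{equation}\label{IE}
u=\G[g(u)]+\PP[\omega]\quad\text{a.e. in }\Omega.
\end{equation}
A measure $\omega\in\GTM^+(\Ob)$ is \emph{admissible} if there is a nonnegative solution with datum $\sigma\omega$ for some $\sigma>0$.
\end{definition}

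The results of \cite{GN2} are of two kinds. For a general $g$ with $|g(s)|\le a|s|^{\tilde q}$ near $0$, $\tilde q>1$, Theorems 1.2 and 1.3 of \cite{GN2} give sufficient integral conditions for solvability with all small data in certain classes; see \cite{CFV} for the method. For $g(s)=s^p$, Theorems 1.4--1.6 of \cite{GN2} characterize admissibility by means of \cite{KV}, with the restriction that $\tau$ has compact support in the critical case. Earlier results for powers and the Laplacian are in \cite{BVi,BY,BHV}, and later work on related operators and on gradient terms is in \cite{GN3,GN4,GP}. Beyond powers, the dual criterion of \cite{BP} applies to convex $g$. Nguyen and V\'eron \cite{NV} gave sufficient conditions and, separately, necessary conditions for exponential $g$. Grigor'yan and Verbitsky \cite{GV} obtained lower bounds and a necessary condition for monotone $g$ when the potential of the datum is constant.

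Our only assumption on the source term is
\begin{equation}\label{H}
g:[0,\infty)\to[0,\infty)\text{ is continuous and nondecreasing,}\qquad \limsup_{s\to0}\frac{g(s)}{s}<\lambda_\mu .
\end{equation}
Put $R=2\operatorname{diam}\Omega$. For $x\in\Ob$ let $B(x,r)=\{y\in\Ob:|x-y|<r\}$ and
\begin{gather*}
\Phi(x,r)=(d(x)+r)(d_\Sigma(x)+r)^{-\alpha},\qquad V(x,r)=r^N\Phi(x,r)^2,\\
\NN_r[\omega](x)=\int_r^\infty\frac{\omega(B(x,t))}{V(x,t)}\,t\dd t,\qquad \NN=\NN_0 .
\end{gather*}
We shall see that $\PP[\omega]\approx\phi\,\NN[\omega]$. The main result is the following.

\begin{theorem}\label{main}
Assume \eqref{H} and let $\omega\in\GTM^+(\Ob)$, $\omega\ne0$. The following are equivalent.

1. The measure $\omega$ is admissible.

2. There are $\sigma,C>0$ such that
\begin{equation}\label{PW}
\G\big[g(\sigma\PP[\omega])\big]\le C\,\PP[\omega]\quad\text{a.e. in }\Omega .
\end{equation}

3. There are $\sigma,C>0$ such that, for every ball $B=B(x,r)$ with $x\in\Ob$ and $0<r\le R$,
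\begin{align}
\int_B g\big(\sigma\PP[\1_B\omega]\big)\dd m&\le C\,\omega(B),\label{Ta}\\
\int_0^r\frac{t}{V(x,t)}\int_{B(x,t)}g\big(\sigma\NN_r[\omega](x)\,\phi\big)\dd m\dd t&\le C\,\NN_r[\omega](x).\label{Tb}
\end{align}

If these statements hold, then for all small $\sigma>0$ there is a minimal nonnegative solution $u_\sigma$ with datum $\sigma\omega$. It satisfies $\sigma\PP[\omega]\le u_\sigma\le C_g\,\sigma\PP[\omega]$, where $C_g$ does not depend on $\omega$ or $\sigma$.
\end{theorem}

To our knowledge this is new even for $\mu=0$. The function $g$ may grow arbitrarily fast and may be constant on arbitrarily long intervals, and the constant $C$ need not be small. Conditions \eqref{Ta} and \eqref{Tb} are modelled on the testing and infinitesimal inequalities of \cite{KV}. The second one takes a pointwise form if $\mu\le0$ (Remark \ref{rem:neg}), and it cannot be omitted in general (Remark \ref{rem:Tb}).

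The condition at the origin in \eqref{H} is necessary when $g$ is convex and $g(0)=0$. Indeed, if it fails then $g(s)\ge\lambda_\mu s$, and integrating \eqref{IE} against $m$ gives $\omega=0$. For nonconvex $g$ that violate it, we prove only that the criterion remains exact if a small factor is allowed in front of $g$ (Corollary \ref{cor}(iii)).

We next determine when all data in the classes of \cite[Theorems 1.2 and 1.3]{GN2} are admissible. For $b>2-N$ put $p_b=\frac{N+b}{N+b-2}$ and consider the conditions
\[
(I_b)\quad\int_1^\infty s^{-p_b-1}g(s)\dd s<\infty,\qquad\qquad (O_b)\quad\sup_{s\ge1}s^{-p_b}g(s)<\infty .
\]
Since $g$ is nondecreasing, $(I_b)$ implies $(O_b)$, which implies $(I_{b'})$ for $b'<b$.

\begin{theorem}\label{sub}
Assume \eqref{H}.

$(i)$ Every $\nu\in\GTM^+(\partial\Omega)$ is admissible if and only if $(I_1)$ holds.

$(ii)$ If $\mu<(\frac{N-2}{2})^2$, every $\nu\in\GTM^+(\Sigma)$ is admissible if and only if $(I_{-\alpha})$ holds. In the critical case the necessary and sufficient condition is
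\begin{equation}\label{Ilog}
\int_1^\infty s^{-p_*-1}(\ln s)^{p_*}g(s)\dd s<\infty,\qquad p_*=\frac{N+2}{N-2}.
\end{equation}

$(iii)$ Let $0\le\gamma\le1$, $\min\{0,-\alpha\}\le\kappa\le-\alpha$ and $b=\max\{\gamma,\kappa\}$. In the three cases $b=0$, $b=\gamma=1$ and $b=\kappa=-\alpha$, every $\tau\in\GTM^+(\Omega\setminus\Sigma;d^\gamma d_\Sigma^\kappa)$ is admissible if and only if $(I_b)$ holds. In all other cases the necessary and sufficient condition is $(O_b)$.
\end{theorem}

\begin{corollary}\label{signed}
Let $g:\R\to\R$ be such that both $g$ and $s\mapsto-g(-s)$ satisfy \eqref{H} and the conditions in one or more parts of Theorem \ref{sub}. Then there are $\sigma_0,C>0$ with the following property. If $\omega$ is a sum of signed measures, one from each of the corresponding classes and each of norm at most $\sigma_0$, then \eqref{P} has a solution with $|u|\le C\,\PP[|\omega|]$.
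\end{corollary}

This contains the existence assertions of \cite[Theorems 1.2 and 1.3]{GN2}, with a pointwise bound in place of a weak Lebesgue bound. For $\mu\ge0$ and $0<\gamma<1$, the condition $(I_\gamma)$ assumed there is replaced by $(O_\gamma)$, so \emph{the critical power $g(s)=s^{\frac{N+\gamma}{N+\gamma-2}}$ is allowed}. For data on $\Sigma$, the exponent $\min\{p_1,p_{-\alpha}\}$, which the authors of \cite{GN2} note is not sharp, is replaced by the optimal condition.

At the other extreme, we determine when there is any admissible datum at all. For powers this was studied in \cite{Fa} and \cite[Section 6]{GN2}.

\begin{theorem}\label{thr}
Assume \eqref{H}. If $\mu\le0$, nonzero admissible measures exist. If $\mu>0$, they exist if and only if
\begin{equation}\label{Ithr}
\int_1^\infty s^{-2-\frac2\alpha}(\ln s)^{j}g(s)\dd s<\infty,\quad\text{where } j=0\text{ if }\mu<H^2\text{ and }j=1\text{ if }\mu=H^2 .
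\end{equation}
\end{theorem}

Finally we turn to capacities. Let $g^*(h)=\sup_{s\ge0}(sh-g(s))$ and define
\[
\Capa_g(E)=\inf\Big\{\int_\Omega g^*(h)\dd m:\ h\ge0,\ \NN[h\phi m]\ge1\text{ on }E\Big\},\qquad E\subset\Ob .
\]

\begin{theorem}\label{cap}
Let $g$ be convex, with $g(0)=0$ and $g>0$ on $(0,\infty)$. Suppose that there are $1<\pl\le\pu$ with $(\pu-1)\alpha<2$ such that
\begin{equation}\label{dbl}
\Lambda^{\pl}\,g(s)\lesssim g(\Lambda s)\lesssim\Lambda^{\pu}\,g(s)\qquad\text{for all }s>0,\ \Lambda\ge1 .
\end{equation}
For $\omega\in\GTM^+(\Ob)$ the following are equivalent.

1. The measure $\omega$ is admissible.

2. $\int_Bg(\PP[\1_B\omega])\dd m\le C\omega(B)$ for all balls $B=B(x,r)$.

3. $\omega(E)\le C\,\Capa_g(E)$ for all Borel sets $E\subset\Ob$.
\end{theorem}

Theorems \ref{thr} and \ref{cap} together cover $g(s)=s^p$ for all $p>1$, all $\mu\le H^2$ and all positive data. In particular, \cite[Theorem 1.4]{GN2} holds in the critical case without the compact support assumption (Remark \ref{rem:crit}). Theorem \ref{cap} does not extend to all $g$: for $g(s)=e^{s^2}-1$, no monotone set function describes the admissible measures (Remark \ref{rem:nocap}).

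The idea behind Theorem \ref{main} is as follows. The proofs for powers use the identity $g(\eps u)=\eps^pg(u)$, and a general $g$ gives no such gain pointwise. However, superharmonic functions satisfy a reverse H\"older inequality with some exponent $q>1$. Hence the set $\{\eps u>s\}$ is smaller than $\{u>s\}$ by a factor $\eps^q$. We prove a localized form of this, by a covering argument in the tradition of good-$\lambda$ inequalities \cite{MW}, and integrate it against $\mathrm dg(s)$. The result is combined with a variant of the Brezis--Cabr\'e inequality which, as in \cite{GV}, follows from the domination principle.

\medskip
\noindent\textbf{Organization of the paper.} Section \ref{s2} collects the linear theory. Section \ref{s3} contains the main estimate, Proposition \ref{key}. Theorems \ref{main} and \ref{thr} are proved in Section \ref{s4}, Theorem \ref{sub} and Corollary \ref{signed} in Section \ref{s5}, and Theorem \ref{cap} in Section \ref{s6}. In Appendix \ref{sA} the kernel estimates of \cite{GN1} are put in the form that we use.

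\subsection{Notations}\

$\bullet$ $\GTM(D;w)$ is the space of Radon measures on $D$ with $\int w\dd|\tau|<\infty$. We omit $w$ if $w=1$, a superscript $+$ denotes the positive cone, and $\|\omega\|=|\omega|(\Ob)$.

$\bullet$ A \emph{potential} is a function $\PP[\omega]$ with $\omega\in\GTM^+(\Ob)$. Note that $\G[h]=\PP[hm]$. Inequalities between potentials are meant a.e.

$\bullet$ $\ab=\max\{\alpha,0\}$, and $g_T=(g-g(T))_+$ for $T>0$. We put $\chi=1$ in the critical case and $\chi=0$ otherwise.

$\bullet$ In Sections \ref{s2} and \ref{s3}, the constants implied by $\lesssim$ and $\approx$ depend only on $N,\Omega,\Sigma,\mu$. Later they may also depend on $g$ and on other fixed quantities, but never on the points, radii or sets that vary in the argument.

\section{Preliminaries}\label{s2}

\subsection{Weights and balls}
We have $2\alpha\le N-k-2$. From the definition of $\Phi$,
\begin{equation}\label{Phi}
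\Big(\frac tr\Big)^{1+|\alpha|}\le\frac{\Phi(x,t)}{\Phi(x,r)}\le\Big(\frac rt\Big)^{\ab}\ \text{ if }0<t\le r,\qquad \Phi(y,r)\approx\Phi(x,r)\ \text{ if }|x-y|\le10r .
\end{equation}
Let $x\in\Ob$ and $0<r\le5R$. By \cite[Lemma 6.5]{GN2}, for each fixed $s>0$ with $s\alpha<N-k$,
\begin{equation}\label{vol}
\int_{B(x,r)}\phi^s\dd y\approx r^N\Phi(x,r)^s .
\end{equation}
Since $\partial\Omega$ and $\Sigma$ are compact and of class $C^2$, the set $B(x,r)$ contains a Euclidean ball $B^*(x,r)$ of radius $cr$ on which $d\ge cr$ and $d_\Sigma\ge cr$. Therefore
\begin{equation}\label{cork}
\phi\approx\Phi(x,r)\ \text{ on }B^*(x,r),\qquad m(B^*(x,r))\approx m(B(x,r))\approx r^N\Phi(x,r).
\end{equation}

\subsection{Green kernel and Martin kernel}
Set
\[
n(x,r)=\int_r^\infty\frac{t\dd t}{V(x,t)},\qquad \CN(x,y)=n(x,|x-y|),\qquad \CM_r[\omega](x)=\frac{r^2\,\omega(B(x,r))}{V(x,r)} .
\]
Then $\CN(x,y)\approx\CN(y,x)$ by \eqref{Phi}, and
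\[
\NN_r[\omega](x)=\int_r^\infty\CM_t[\omega](x)\frac{\mathrm dt}{t}=\int_{\Ob}n\big(x,\max\{r,|x-y|\}\big)\dd\omega(y).
\]
The next statement is a reformulation of the estimates of \cite{GN1}, in the form familiar from Gaussian heat kernel bounds. It is checked in Appendix \ref{sA}.

\begin{proposition}\label{ker}
For $x\in\Ob$ and $0<r\le R$,
\begin{equation}\label{n}
n(x,r)\approx\frac{r^2}{V(x,r)}+\chi\ln\frac{2R}{r}.
\end{equation}
The Green and Martin kernels satisfy $G(x,y)\approx\phi(x)\phi(y)\CN(x,y)$ and $K(x,y)\approx\phi(x)\CN(x,y)$. Hence $\PP[\omega]\approx\phi\,\NN[\omega]$ in $\Omega\setminus\Sigma$ for every $\omega\in\GTM^+(\Ob)$.
\end{proposition}

We write $\av\omega_{x,r}=\Phi(x,r)\NN_r[\omega](x)$. This is a continuous function of $r>0$, and $\av\omega_{x,R}\approx\NN_R[\omega](x)\approx\|\omega\|$. If $|x-y|\le10r$ and $t\ge r$, then $B(y,t)\subset B(x,11t)$. Together with \eqref{Phi}, this gives
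\begin{gather}
\NN_r[\omega](y)\approx\NN_r[\omega](x)\quad\text{if }|x-y|\le10r,\label{N1}\\
\CM_r[\omega]\lesssim\CM_t[\omega]\quad\text{if }r\le t\le2r,\qquad \CM_r[\omega]\lesssim\NN_r[\omega].\label{N2}
\end{gather}
By \eqref{Phi} we also have $\CM_{\theta t}[\omega]\le\theta^{-N-2|\alpha|}\CM_t[\omega]$ for $0<\theta\le1$, so $\NN_r[\omega]$ obeys the same inequality. We fix
\[
M=N+1+3|\alpha|,\qquad q=1+\frac1M .
\]
Then $(1+q)\alpha<N-k$ and
\begin{equation}\label{N3}
\av\omega_{x,t}^{\,q-1}\le\frac rt\,\av\omega_{x,r}^{\,q-1}\qquad\text{for }0<t\le r .
\end{equation}

\subsection{Linear equations}
We use three facts from \cite{GN1}, which are also recalled in \cite[Section 4]{GN2}.

(L1) We have $\phi=\lambda_\mu\G[\phi]$. This is the weak formulation of the linear problem with a Dirac mass as datum and $\phi$ as test function.

(L2) Every nonnegative $L_\mu$-superharmonic function is a potential \cite[Theorem 1.6]{GN1}. In particular, the minimum of two potentials is a potential.

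(L3) Let $0\le h\in L^1(m)$, let $f$ be a potential and put $w=\G[h]-f$. Then $\lambda_\mu\int w_+\dd m\le\int_{\{w\ge0\}}h\dd m$. This is Kato's inequality \cite[Theorem 1.8]{GN1} with test function $\phi$.

\section{Estimates on potentials}\label{s3}

\subsection{Auxiliary estimates}

\begin{lemma}\label{RH}
Let $f=\PP[\omega]$ be a potential, and let $B=B(x,r)$ with $x\in\Ob$ and $0<r\le5R$. Then
\begin{gather}
c\,\NN_r[\omega](x)\,\phi\le f\le\PP[\1_{B(x,2r)}\omega]+C\,\NN_r[\omega](x)\,\phi\quad\text{in }B,\label{loc}\\
\frac1{m(B)}\int_Bf\dd m\approx\Big(\frac1{m(B)}\int_Bf^q\dd m\Big)^{1/q}\approx\av\omega_{x,r}.\label{rh}
\end{gather}
In particular $f\gtrsim\av\omega_{x,r}$ on $B^*(x,r)$, $f\gtrsim\|\omega\|\phi$ in $\Omega\setminus\Sigma$, and $\int f\dd m\approx\|\omega\|$.
\end{lemma}

\begin{proof}
Let $y\in B$. We have $\NN[\omega](y)\ge\NN_r[\omega](y)$, and the part of $\omega$ outside $B(x,2r)$ contributes at most $\NN_r[\omega](y)$ to $\NN[\omega](y)$. So \eqref{loc} follows from \eqref{N1}. By \eqref{cork} and H\"older's inequality, it remains to bound $\|f\|_{L^q(B,m)}$ from above. For $y\in B$,
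\[
f(y)\lesssim\NN_r[\omega](x)\phi(y)+\int_0^r\int_{B(x,2r)}\1_{B(z,t)}(y)\,\phi(y)\frac{t^2}{V(z,t)}\dd\omega(z)\frac{\mathrm dt}t .
\]
By \eqref{vol}, the first term has norm $\approx\av\omega_{x,r}\,m(B)^{1/q}$. Let $q'=q/(q-1)$, so that $q'>N+1+|\alpha|$. By \eqref{vol} and \eqref{Phi}, the integrand in the second term has norm
\[
\lesssim t^2\big(t^N\Phi(z,t)\big)^{-1/q'}\lesssim t\,r\,m(B)^{-1/q'} .
\]
By Minkowski's inequality, the second term has norm
\[
\lesssim r^2\,m(B)^{-1/q'}\omega(B(x,2r))\approx m(B)^{1/q}\,\Phi(x,r)\,\CM_{2r}[\omega](x)\lesssim m(B)^{1/q}\av\omega_{x,r}.\qedhere
\]
\end{proof}

\begin{lemma}\label{aver}
Let $\omega,\omega'\in\GTM^+(\Ob)$. If $\PP[\omega']\le A\,\PP[\omega]$ a.e., then $\NN_r[\omega'](x)\lesssim A\,\NN_r[\omega](x)$ for all $x\in\Ob$ and $r\ge0$, and $\|\omega'\|\lesssim A\|\omega\|$.
\end{lemma}

\begin{proof}
For $0<r\le R$, integrate over $B(x,r)$ and use \eqref{rh}. The choice $r=R$ compares the masses. This settles the case $r>R$, in which $\NN_r[\omega](x)=\|\omega\|n(x,r)$. For $r=0$, let $r\to0$.
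\end{proof}

\begin{lemma}\label{low}
For every potential $f=\PP[\omega]$ and every $\eta>0$,
\[
\G[f]\le\eta f+C_\eta\|\omega\|\phi,\qquad \G[f^q]\lesssim\|\omega\|^{q-1}f .
\]
In particular $\G[f]\lesssim f$.
\end{lemma}

\begin{proof}
Fix $x$ and write $F_t=\NN_t[\omega](x)$. For $t\le R$, \eqref{rh} and \eqref{N3} give
\[
\CM_t[fm](x)\approx t^2F_t,\qquad \CM_t[f^qm](x)\approx t^2\av\omega_{x,t}^{\,q-1}F_t\lesssim t\,\|\omega\|^{q-1}F_0 .
\]
Also $\NN_R[fm]\approx\|\omega\|$ and $\NN_R[f^qm]\approx\|\omega\|^q\lesssim\|\omega\|^{q-1}F_0$. Integration in $\mathrm dt/t$ proves the second inequality. For the first, use $F_t\le F_0$ when $t\le\rho$ and $F_t\le C_\rho\|\omega\|$ when $t>\rho$, and take $\rho$ small.
\end{proof}

\subsection{The main estimate}

\begin{proposition}\label{key}
There are $\eps_0\in(0,1)$ and $C_0>0$, depending only on $N,\Omega,\Sigma,\mu$, such that the following holds. Let $g:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing. Let $u=\PP[\lambda]$ be a nonzero potential with $\G[g(u)]\le Au$, and let $T\ge C_0\|\lambda\|$. If a potential $f=\PP[\omega]$ satisfies $f\le\eps u$ with $0<\eps\le\eps_0$, then
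\[
\G[g_T(f)]\lesssim A\,\eps^{q-1}f .
\]
\end{proposition}

\begin{proof}
We may assume $\omega\ne0$. Put
\[
h=g(u)\,(f/u)^q,\qquad h_s=\1_{\{u>s\}}(f/u)^q,\qquad E_s=\{f>s\}\cap\{f\le\eps u\}.
\]
Then, almost everywhere,
\begin{equation}\label{cake}
g_T(f)=\int_T^\infty\1_{E_s}\dd g(s),\qquad \int_T^\infty h_s\dd g(s)\le h .
\end{equation}

\noindent\textbf{Step 1:} \emph{A bound for $\G[h]$.}
Note that $g(u)\in L^1(m)$, because $\G[g(u)]$ is finite a.e. For $\Lambda>0$, the function $\G[g(u)\1_{\{u<\Lambda f\}}]-A\Lambda f$ is negative a.e. on $\{u<\Lambda f\}$. By (L3),
\[
\G\big[g(u)\1_{\{u<\Lambda f\}}\big]\le A\Lambda f .
\]
Since $h\le\sum_{j\ge0}(2^{-j}\eps)^q\,g(u)\1_{\{u<2^{j+1}f/\eps\}}$ and $q>1$, we obtain $\G[h]\lesssim A\eps^{q-1}f$. By Lemma \ref{aver} and \eqref{N2}, for all $x\in\Ob$ and $t>0$,
\begin{equation}\label{st1}
\NN[hm](x)\lesssim A\eps^{q-1}\NN[\omega](x),\qquad \CM_t[hm](x)\lesssim A\eps^{q-1}\NN_t[\omega](x).
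\end{equation}

\noindent\textbf{Step 2:} \emph{Covering a level set.}
By Lemma \ref{RH} there is a constant $C_1$ such that $C_1u>\av\lambda_{y,r}$ on $B^*(y,r)$ for all $y\in\Ob$ and $r\le R$. Fix $s\ge T$ and let $y\in E_s$. Then
\[
\lim_{r\to0}\av\lambda_{y,r}\approx u(y)>s/\eps_0,\qquad \av\lambda_{y,R}\approx\|\lambda\|\le s/C_0 .
\]
Choose $\eps_0$ small and $C_0$ large. By continuity there is $r(y)\in(0,R)$ with $\av\lambda_{y,r(y)}=C_1s$. Vitali's lemma gives countably many disjoint balls $B_i=B(y_i,r_i)$, with $r_i=r(y_i)$, such that the balls $5B_i=B(y_i,5r_i)$ cover $E_s$.

On $B_i^*=B^*(y_i,r_i)$ we have $u>s$ and $f\gtrsim\av\omega_{y_i,r_i}$. By \eqref{rh} and \eqref{cork}, the $m$-average of $u$ over $B_i^*$ is $\lesssim s$. By Jensen's inequality, the average of $u^{-q}$ over $B_i^*$ is $\gtrsim s^{-q}$. Hence
\begin{equation}\label{st2}
s^{-q}\av\omega_{y_i,r_i}^{\,q}\,m(B_i)\lesssim\int_{B_i}h_s\dd m .
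\end{equation}

\noindent\textbf{Step 3:} \emph{Comparison of level sets.}
Fix $x\in\Ob$ and write $F_t=\NN_t[\omega](x)$, which is positive. We claim that for all $\rho>0$ and $s\ge T$,
\begin{equation}\label{st3}
\CM_\rho[\1_{E_s}m](x)\lesssim\int_\rho^\infty\frac\rho t\,\frac{F_\rho}{F_t}\,\CM_t[h_sm](x)\frac{\mathrm dt}t .
\end{equation}
By \eqref{N2} and the monotonicity of $F_t$, applied for $t\in(7r,14r)$, it suffices to find one $r\ge\rho$ such that
\begin{equation}\label{st3b}
\CM_\rho[\1_{E_s}m](x)\lesssim\frac\rho r\,\frac{F_\rho}{F_r}\,\CM_{7r}[h_sm](x).
\end{equation}
Let $I$ be the set of indices $i$ for which $5B_i$ meets $B(x,\rho)$.

\smallskip
\noindent\emph{Case 1: $r_i\le\rho$ for all $i\in I$.} The balls $B_i$, $i\in I$, are disjoint and lie in $B(x,7\rho)$. By Chebyshev's inequality, \eqref{rh} and \eqref{st2},
\[
m(E_s\cap B(x,\rho))\le\sum_{i\in I}s^{-q}\int_{5B_i}f^q\dd m\lesssim\sum_{i\in I}\int_{B_i}h_s\dd m\le\int_{B(x,7\rho)}h_s\dd m .
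\]
This gives \eqref{st3b} with $r=\rho$.

\smallskip
\noindent\emph{Case 2: $r:=r_i>\rho$ for some $i\in I$.} Then $|x-y_i|<6r$ and $B_i\subset B(x,7r)$. By \eqref{st2}, \eqref{N1} and \eqref{cork},
\[
\CM_{7r}[h_sm](x)\gtrsim r^2s^{-q}\av\omega_{x,r}^{\,q-1}F_r .
\]
On the other hand, by Chebyshev's inequality, \eqref{rh} and \eqref{N3},
\[
\CM_\rho[\1_{E_s}m](x)\lesssim\rho^2s^{-q}\av\omega_{x,\rho}^{\,q-1}F_\rho\le\rho\,r\,s^{-q}\av\omega_{x,r}^{\,q-1}F_\rho .
\]
These two estimates give \eqref{st3b}.

\medskip
\noindent\textbf{Step 4:} \emph{Integration.}
Integrate \eqref{st3} against $\mathrm dg(s)$ and $\mathrm d\rho/\rho$. By \eqref{cake} and Tonelli's theorem,
\[
\NN[g_T(f)m](x)\lesssim\int_0^\infty\frac{\CM_t[hm](x)}{F_t}\Big(\frac1t\int_0^tF_\rho\dd\rho\Big)\frac{\mathrm dt}t .
\]
From the definition of $F_\rho$,
\[
\frac1t\int_0^tF_\rho\dd\rho=F_t+\frac1t\int_0^t\CM_\rho[\omega](x)\dd\rho .
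\]
Using both inequalities in \eqref{st1}, we conclude that
\[
\NN[g_T(f)m](x)\lesssim\NN[hm](x)+A\eps^{q-1}\int_0^\infty\int_0^t\CM_\rho[\omega](x)\dd\rho\,\frac{\mathrm dt}{t^2}\lesssim A\eps^{q-1}\NN[\omega](x).
\]
The assertion now follows from Proposition \ref{ker}.
\end{proof}

\section{General nonlinearities}\label{s4}

\subsection{Necessary and sufficient conditions}

\begin{proposition}\label{exist}
Assume \eqref{H}. There is $C_g>0$ such that for all $A,A'>0$ one can find $\eps_1=\eps_1(g,A,A')>0$ with the following property. Let $u=\PP[\lambda]$ be a potential with $0<\|\lambda\|\le A'$ and $\G[g(u)]\le Au$. Let $f=\PP[\omega]$ be a potential with $f\le\eps_1u$. Then there is a minimal nonnegative solution $v$ with datum $\omega$, and $f\le v\le C_gf$. Consequently
\begin{equation}\label{cons}
\G[g(f)]\le C_gf,\qquad \int_\Omega g(f)\dd m\lesssim C_g\|\omega\| .
\end{equation}
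\end{proposition}

\begin{proof}
Fix $\ell$ with $\limsup_{s\to0}g(s)/s<\ell<\lambda_\mu$, and put $\theta=\frac12(1+\ell/\lambda_\mu)<1$ and $T=C_0A'$. There is $C_1=C_1(g,T)$ such that
\[
g(s)\le\ell s+C_1s^q+g_T(s)\qquad\text{for all }s\ge0 .
\]
Apply Lemma \ref{low} with $\eta=\theta/\ell$. Since $\ell/\lambda_\mu<\theta$, we can choose $a>0$ with $\ell(C_\eta+a/\lambda_\mu)\le\theta a$. By (L1), the function
\[
w=\frac2{1-\theta}\big(f+a\|\omega\|\phi\big)
\]
is a potential and satisfies $\ell\,\G[w]\le\theta w$. By Lemma \ref{RH}, $w\le C_gf$, with $C_g$ depending on $g$ only through $\ell$. Thus $w\le C_g\eps_1u$, and by Lemma \ref{aver} the measure of $w$ has mass $\lesssim C_g\eps_1A'$. If $\eps_1$ is small, Lemma \ref{low} and Proposition \ref{key} give
\[
\G[g(w)]\le\big(\theta+C(g,A,A')\,\eps_1^{q-1}\big)w\le\frac{1+\theta}2\,w\le w-f .
\]
So $w$ is a supersolution. The iterates $v_0=f$, $v_{j+1}=\G[g(v_j)]+f$ increase and stay below every nonnegative supersolution. Their limit $v$ is the minimal solution, and $v\le w$. Finally $\G[g(f)]\le v\le C_gf$, and Lemma \ref{aver} gives the second part of \eqref{cons}.
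\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Put $f=\PP[\omega]$, and write $F_r=\NN_r[\omega](x)$.

\medskip
\noindent\textbf{Step 1:} \emph{Each of statements 1 and 2 implies all the other assertions.}
If statement 1 holds, let $u$ be a nonnegative solution with datum $\sigma\omega$; it is the potential of $g(u)m+\sigma\omega$. If statement 2 holds, let $u=\sigma f$. In both cases $u\ge\sigma f$ and $\G[g(u)]\le Au$ for some $A$. Hence Proposition \ref{exist} applies to every potential that is bounded by $\sigma_0f$, for some $\sigma_0>0$.

Applying it to $\sigma f$ with $\sigma\le\sigma_0$ gives statements 1 and 2 and the bounds on $u_\sigma$. Applying it to $\sigma_0\PP[\1_E\omega]$ gives
\begin{equation}\label{sets}
\int_\Omega g\big(\sigma_0\PP[\1_E\omega]\big)\dd m\le C\omega(E)\qquad\text{for all Borel sets }E\subset\Ob,
\end{equation}
and this contains \eqref{Ta}.

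Now fix $B(x,r)$ and put $f'=\sigma_0\min\{f,F_r\phi\}$, which is a potential by (L1) and (L2). By \eqref{cons}, $\G[g(f')]\lesssim F_r\phi$. By \eqref{vol},
\begin{equation}\label{phim}
\CM_t[\phi m]\approx t^2\quad\text{for }t\le R,
\end{equation}
so $\NN[\phi m]\approx1$ on $\Ob$. Lemma \ref{aver} now yields $\NN[g(f')m](x)\lesssim F_r$. By \eqref{loc} we have $f'\ge c\,\sigma_0F_r\phi$ in $B(x,r)$, and \eqref{Tb} follows with $\sigma=c\,\sigma_0$.

\medskip
\noindent\textbf{Step 2:} \emph{Statement 3 implies statement 2.}
Let $\sigma$ and $C$ be as in statement 3. Since $B(x,r)=\Ob$ for $r\ge R$, \eqref{Ta} holds for all radii. Fix $x$ with $F_0<\infty$. We have $g(s_1+s_2)\le g(2s_1)+g(2s_2)$. So, by \eqref{loc}, there is a constant $c\in(0,1)$ such that for $t\le R$,
\[
g(c\sigma f)\le g\big(\sigma\PP[\1_{B(x,2t)}\omega]\big)+g\big(\tfrac12\sigma F_t\phi\big)\quad\text{in }B(x,t).
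\]
By \eqref{Ta}, $\NN_R[g(c\sigma f)m](x)\lesssim CF_R$. Again by \eqref{Ta}, the first term on the right contributes $\lesssim C\CM_{2t}[\omega](x)$ to $\CM_t[g(c\sigma f)m](x)$. Therefore
\begin{equation}\label{split}
\NN[g(c\sigma f)m](x)\lesssim CF_0+\int_0^R\CM_t\big[g(\tfrac12\sigma F_t\phi)m\big](x)\frac{\mathrm dt}t .
\end{equation}
Note that $F_R<F_0$. Let $J\ge0$ be the largest integer with $2^JF_R<F_0$. Choose $R=r_0>r_1>\dots>r_J>r_{J+1}=0$ with $F_{r_j}=2^jF_R$ for $j\le J$. For $r_{j+1}<t\le r_j$ we have $\frac12F_t\le F_{r_j}$. By \eqref{Tb}, the integral in \eqref{split} is at most $C\sum_{j\le J}F_{r_j}\le2CF_0$. This proves \eqref{PW}, with constants that depend only on those in statement 3.
\end{proof}

\begin{remark}\label{rem:neg}
If $\mu\le0$, condition \eqref{Tb} can be replaced by
\[
g(s)\le Cr^{-2}s\qquad\text{for }0\le s\le\sigma\av\omega_{x,r}.
\]
Indeed, now $\phi\lesssim\Phi(x,r)$ in $B(x,r)$, so this inequality and \eqref{phim} give \eqref{Tb} with a smaller $\sigma$. Conversely, let $\omega$ be admissible. By \eqref{cons} and Lemma \ref{aver}, $\CM_r[g(\theta f)m](x)\lesssim\theta F_r$ for all $\theta\le\sigma_0$. Restricting the integral to $B^*(x,r)$ gives $g(c\theta\av\omega_{x,r})\lesssim r^{-2}\theta\av\omega_{x,r}$.
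\end{remark}

\begin{corollary}\label{cor}
$(i)$ Assume \eqref{H}. Finite sums of admissible measures are admissible. If $\omega$ is admissible and $\PP[\omega']\le C\PP[\omega]$, then $\omega'$ is admissible.

$(ii)$ Assume \eqref{H} and let $1<p<q$. Then $g$ has the same admissible measures as the convex function
\[
\tilde g(s)=s^p+\int_1^\infty\big((s/t)^p-1\big)_+\dd g(t).
\]

$(iii)$ Let $g\ge0$ be any continuous nondecreasing function on $[0,\infty)$, and let $0\ne\omega\in\GTM^+(\Ob)$. The equation $u=\eps\G[g(u)]+\sigma\PP[\omega]$ has a nonnegative solution for some $\eps,\sigma>0$ if and only if $\omega$ is admissible for $g_1=(g-g(1))_+$.
\end{corollary}

\begin{proof}
(i) The first claim follows from \eqref{PW} and $g(s_1+s_2)\le g(2s_1)+g(2s_2)$. The second follows from Proposition \ref{exist}.

(ii) We have $g(s)\lesssim s+\tilde g(2s)$. So, by Lemma \ref{low}, \eqref{PW} for $\tilde g$ implies \eqref{PW} for $g$. Conversely, suppose that $u=\sigma\PP[\omega]$ satisfies $\G[g(u)]\le Au$. For fixed $T\ge1$ we have $g_1(s)\le g_T(s)+Cs^q$. Hence Proposition \ref{key} and Lemma \ref{low} give $\G[g_1(\theta u)]\lesssim\theta^qu$ for $\theta\le\eps_0$. Since
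\[
\tilde g(s)=s^p+p\int_0^1g_1(\theta s)\,\theta^{-p-1}\dd\theta,\qquad s^p\le s+s^q,
\]
and $p<q$, it follows that $\G[\tilde g(\eps_0u)]\lesssim u$.

(iii) The function $g_1$ satisfies \eqref{H}. A solution $u$ satisfies $\G[g_1(u)]\le u/\eps$, so $\omega$ is admissible for $g_1$ by Proposition \ref{exist}.

Conversely, let $\omega$ be admissible for $g_1$. If $\mu\ge0$, then $\CM_t[m]\lesssim t$ for $t\le R$, so $\PP[m]=\G[1]\lesssim\phi\lesssim\PP[\omega]$. If $\mu<0$, then $G(x,y)\lesssim|x-y|^{2-N}$, so $g_1(\sigma\PP[m])=0$ for small $\sigma$. In both cases $m$ is admissible for $g_1$, and hence so is $\omega+m$. A solution of $v=\G[g_1(v)]+\sigma\G[1]+\sigma\PP[\omega]$ is a supersolution of the given equation if $\eps\le1$ and $\eps g(1)\le\sigma$. Monotone iteration then gives a solution.
\end{proof}

\subsection{Existence of admissible data}

\begin{proof}[\textbf{Proof of Theorem \ref{thr}}]
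Every nonzero potential is bounded below by a multiple of $\phi=\lambda_\mu\PP[\phi m]$. By Corollary \ref{cor}(i), a nonzero admissible measure exists if and only if $\phi m$ is admissible. By Theorem \ref{main} and Lemma \ref{aver}, this happens if and only if $\NN[g(\sigma\phi)m]$ is bounded on $\Ob$ for some $\sigma>0$. If $\mu\le0$, then $\phi$ is bounded and $g(\phi)\lesssim\phi$, so the condition holds.

Let $\mu>0$ and $\xi\in\Sigma$. Flattening $\Sigma$ by finitely many bi-Lipschitz charts, we find
\[
m\big(B(\xi,t)\cap\{d_\Sigma<\rho\}\big)\approx t^k\min\{t,\rho\}^{N-k-\alpha}
\]
for $t\le R$ and small $\rho$. Since $V(\xi,t)\approx t^{N-2\alpha}$,
\[
\NN[\1_{\{d_\Sigma<\rho\}}m](\xi)\approx\rho^{2+\alpha}+\rho^{N-k-\alpha}\int_\rho^{2R}t^{-2(H-\alpha)}\frac{\mathrm dt}t\approx\rho^{2+\alpha}\Big(\ln\frac{2R}\rho\Big)^j .
\]
Thus $\NN[\1_{\{\phi>s\}}m](\xi)\approx s^{-1-2/\alpha}(\ln s)^j$ for large $s$, uniformly in $\xi$. Also $\NN[m](\xi)\lesssim1$. Integrating against $\mathrm dg(s)$, we see that $\NN[g(\sigma\phi)m](\xi)$ is finite if and only if \eqref{Ithr} holds, and that it is then bounded on $\Sigma$. This proves necessity.

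Now assume \eqref{Ithr}. Let $x\in\Ob\setminus\Sigma$, let $\xi$ be a nearest point of $\Sigma$, and put $r=d_\Sigma(x)/2$. By \eqref{N1}, $\NN_r[g(\phi)m](x)\lesssim\NN[g(\phi)m](\xi)\lesssim1$. Moreover $g(s)\lesssim s+s^{1+2/\alpha}$, and $\phi\lesssim r^{-\alpha}$ in $B(x,r)$. Hence $g(\phi)\lesssim r^{-2}\phi$ in $B(x,r)$. By \eqref{phim}, $\int_0^r\CM_t[g(\phi)m](x)\,\mathrm dt/t\lesssim1$. So $\NN[g(\phi)m]$ is bounded.
\end{proof}

\begin{remark}\label{rem:Tb}
Let $0<\mu<H^2$, $p=1+2/\alpha$, $g(s)=s^p$ and $\omega=\phi m$. By Theorem \ref{thr}, $\omega$ is not admissible. On the other hand, \eqref{phim} and \eqref{n} give $\PP[\1_B\omega]\lesssim r^2\phi$ in $B=B(x,r)$. Since $(1+p)\alpha<N-k$, the left side of \eqref{Ta} is $\lesssim r^{2p}\Phi(x,r)^{p-1}\omega(B)\lesssim\omega(B)$. So \eqref{Ta} alone does not imply admissibility.
\end{remark}

\section{Subcritical case}\label{s5}

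We first reduce sufficiency to an estimate for Dirac masses.

\begin{lemma}\label{suff}
Assume \eqref{H} and $N+b-2>\ab$. Let $a$ be a positive Borel function on a Borel set $Z\subset\Ob$ such that $\Theta(z,r):=a(z)r^b/\Phi(z,r)$ is bounded on $Z\times(0,R]$. Suppose either that $(I_b)$ holds, or that $(O_b)$ holds and
\begin{equation}\label{Theta}
\sup_{z\in Z}\int_0^R\Theta(z,r)^{p_b-1}\frac{\mathrm dr}r<\infty .
\end{equation}
Then \eqref{Ta} and \eqref{Tb} hold, with $\sigma=1$ and a uniform $C$, for all $\omega\ge0$ concentrated on $Z$ with $\int a^{-1}\dd\omega\le1$.
\end{lemma}

\begin{proof}
Put $p=p_b$. Then $(p-1)(N+b-2)=2$, so $(p-1)\ab<2$. Fix $P>p$ with $(P-1)\ab<2$; then $(1+P)\alpha<N-k$. Taking $r=R$ in the hypothesis shows that $a$ is bounded.

\medskip
\noindent\textbf{Step 1:} \emph{A convex majorant.}
Under $(O_b)$ and \eqref{Theta}, let $\hat g(s)=s^p$. Under $(I_b)$, let
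\[
\hat g(s)=\int_1^\infty\psi(s/t)\dd g(t),\qquad \psi(s)=\begin{cases}s^P,&s\le1,\\ Ps-P+1,&s\ge1.\end{cases}
\]
In this case $\int_1^\infty t^{-p}\dd g(t)<\infty$, and Fubini's theorem gives $\int_0^\infty\hat g(s)s^{-p-1}\dd s<\infty$. In both cases $\hat g$ is convex, and
\[
g(s)\lesssim s+\hat g(s),\qquad \hat g(s)\lesssim s^p,\qquad \hat g(\Lambda s)\le\Lambda^P\hat g(s)\quad(\Lambda\ge1).
\]
The last inequality gives $\hat g(c\phi)\le\hat g(c\Phi)\big(1+(\phi/\Phi)^P\big)$ with $\Phi=\Phi(z,r)$. So \eqref{vol} yields
\begin{equation}\label{gvol}
\int_{B(z,r)}\hat g(c\phi)\dd m\lesssim\hat g\big(c\,\Phi(z,r)\big)\,r^N\Phi(z,r)\qquad\text{for all }c>0 .
\end{equation}

\noindent\textbf{Step 2:} \emph{Proof of \eqref{Ta}.}
By Jensen's inequality for the measure $a^{-1}\1_B\omega$, whose mass is at most $1$,
\[
\hat g(\PP[\1_B\omega])\le\int_B\hat g\big(a(z)\PP[\delta_z]\big)\,\frac{\mathrm d\omega(z)}{a(z)} .
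\]
Since $\int\PP[\1_B\omega]\dd m\approx\omega(B)$, it is enough to show that $\int\hat g(a\PP[\delta_z])\dd m\lesssim a$, where $a=a(z)$. We have $\PP[\delta_z](y)\approx\phi(y)\,n(z,r)$ for $|y-z|<r<2|y-z|$. Averaging over these $r$ and using \eqref{gvol}, we get
\[
\int_\Omega\hat g(a\PP[\delta_z])\dd m\lesssim\int_0^R\hat g\big(a\,\Phi(z,r)\,n(z,r)\big)\,r^N\Phi(z,r)\frac{\mathrm dr}r .
\]
Insert \eqref{n}. The logarithmic term, which is present only in the critical case, contributes
\[
\lesssim a^p\int_0^Rr^{N-(1+p)\alpha}\Big(\ln\frac{2R}r\Big)^p\frac{\mathrm dr}r\lesssim a .
\]
With $S(r)=\Theta(z,r)\,r^{2-N-b}$, the other term contributes a multiple of
\[
a\int_0^R\frac{\hat g(S(r))}{S(r)}\,r\dd r .
\]
If $\hat g(s)=s^p$, this integral is the one in \eqref{Theta}. Under $(I_b)$ we use that $\hat g(s)/s$ is nondecreasing and that $\Theta$ is bounded. The integral is then
\[
\lesssim\int_0^R\hat g(r^{2-N-b})\,r^{N+b}\frac{\mathrm dr}r\lesssim\int_0^\infty\hat g(s)s^{-p-1}\dd s<\infty .
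\]

\noindent\textbf{Step 3:} \emph{Proof of \eqref{Tb}.}
Let $z\in Z$ and $\rho=\max\{r,|x-z|\}$. By \eqref{n} and \eqref{Phi},
\[
a(z)\,\Phi(x,r)\,n(x,\rho)\lesssim\Big(\frac\rho r\Big)^{\ab}\Theta(z,\rho)\,\rho^{2-N-b}+\chi\,r^{-\alpha}\ln\frac{2R}r\lesssim r^{2-N-b}.
\]
Integrating against $a^{-1}\omega$ gives $\av\omega_{x,r}\lesssim r^{2-N-b}$. Write $F_r=\NN_r[\omega](x)$ and recall that $g(s)\lesssim s+s^p$. By \eqref{vol} and \eqref{Phi}, the left side of \eqref{Tb} is
\[
\lesssim F_r+F_r^p\int_0^r\Phi(x,t)^{p-1}\,t\dd t\lesssim F_r\big(1+r^2\av\omega_{x,r}^{\,p-1}\big)\lesssim F_r .\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{sub}}]
In part (iii) we put $Z=\Omega\setminus\Sigma$ and $a=d^{1-\gamma}d_\Sigma^{-\alpha-\kappa}$. Then $\int a^{-1}\dd\omega\approx\int d^\gamma d_\Sigma^\kappa\dd\tau$ for $\omega=\phi\tau$.

\medskip
\noindent\textbf{Step 1:} \emph{Sufficiency, except for (ii) in the critical case.}
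For (i), apply Lemma \ref{suff} with $Z=\partial\Omega$, $a=1$ and $b=1$. For (ii), apply it with $Z=\Sigma$, $a=1$ and $b=-\alpha$. In both cases $\Theta\approx1$.

For (iii), each $z$ satisfies $d_\Sigma(z)\approx1$ or $d(z)\approx1$. In these two situations we have, respectively,
\[
\Theta(z,r)\approx r^{b-\gamma}\,\frac{(r/d(z))^\gamma}{1+r/d(z)},\qquad \Theta(z,r)\approx r^{b-\kappa}\,\frac{(r/d_\Sigma(z))^\kappa}{(1+r/d_\Sigma(z))^{-\alpha}} .
\]
The first expression is $\lesssim r^{b-\gamma}$. The second is $\lesssim r^{b-\kappa}$ if $\mu\le0$, and $\lesssim r^b$ if $\mu>0$. So $\Theta$ is bounded, and this settles the three cases in which $(I_b)$ is assumed.

In the other cases $b>0$, and we check \eqref{Theta}. The bounds just given are positive powers of $r$, except when $b=\gamma$ in the first situation or $b=\kappa$ in the second. If $b=\gamma$, then $0<\gamma<1$ and $\Theta\lesssim\min\{(r/d)^\gamma,(d/r)^{1-\gamma}\}$. If $b=\kappa$, then $0<\kappa<-\alpha$ and $\Theta\lesssim\min\{(r/d_\Sigma)^\kappa,(d_\Sigma/r)^{-\alpha-\kappa}\}$. Thus \eqref{Theta} holds.

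\medskip
\noindent\textbf{Step 2:} \emph{Sufficiency in (ii) in the critical case.}
Let $f=\PP[\delta_0]\approx\phi(x)\ln(2R/|x|)$. For large $s$,
\begin{equation}\label{distcr}
m(\{f>s\})\approx(s^{-1}\ln s)^{p_*}.
\end{equation}
So \eqref{Ilog} gives $\int g(f)\dd m<\infty$. It also gives $g(s)\lesssim s+s^{p_*}(\ln(e+s))^{-p_*}$.

Fix $x\ne0$, and put $r=|x|/2$ and $L=\ln(2R/|x|)$. Then $\NN_r[g(f)m](x)\lesssim n(x,r)\approx L$. In $B(x,r)$ we have $f\approx L\phi\lesssim Lr^{-\alpha}$. Since $\alpha(p_*-1)=2$, it follows that $g(f)\lesssim r^{-2}f\approx r^{-2}L\phi$ there. By \eqref{phim}, $\int_0^r\CM_t[g(f)m](x)\,\mathrm dt/t\lesssim L$. Hence \eqref{PW} holds.

\medskip
\noindent\textbf{Step 3:} \emph{Necessity.}
By Lemma \ref{RH} and \eqref{cork}, for $z\in\Ob$ and $r\le R$,
\begin{equation}\label{lowd}
\PP[\delta_z]\gtrsim\frac{r^{2-N}}{\Phi(z,r)}\quad\text{on a set of $m$-measure }\approx r^N\Phi(z,r).
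\end{equation}
For fixed $z$, put $\beta=0$, $1$ or $-\alpha$ according as $z$ lies in $\Omega\setminus\Sigma$, $\partial\Omega$ or $\Sigma$. Then $\Phi(z,r)\approx r^\beta$, so $m(\{\PP[\delta_z]>s\})\gtrsim s^{-p_\beta}$ for large $s$. Consequently
\begin{equation}\label{necI}
\int_\Omega g(\sigma\PP[\delta_z])\dd m<\infty\ \text{ for some }\sigma>0\quad\Longrightarrow\quad(I_\beta).
\end{equation}
In the critical case with $z=0$, \eqref{distcr} gives \eqref{Ilog} in the same way. This proves necessity in (i) and (ii), and in (iii) when $b=0$.

Suppose now that all measures in (iii) are admissible. We claim that, for some $\sigma>0$,
\begin{equation}\label{unif}
\int_\Omega g\big(\sigma a(z)\PP[\delta_z]\big)\dd m\le a(z)\qquad\text{for all }z\in\Omega\setminus\Sigma .
\end{equation}
If not, there are points $z_j$ such that $f_j=4^{-j}a(z_j)\PP[\delta_{z_j}]$ satisfies $\int g(f_j)\dd m>a(z_j)$. The measure $\omega=\sum_j2^{-j}a(z_j)\delta_{z_j}$ belongs to the class, so it is admissible, and $f_j\le2^{-j}\PP[\omega]$. For large $j$, \eqref{cons} gives $\int g(f_j)\dd m\lesssim4^{-j}a(z_j)$. This is a contradiction.

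Combine \eqref{unif} and \eqref{lowd} at a point with $d(z)=r$ small. The result is $g(c\,r^{2-N-\gamma})\lesssim r^{-N-\gamma}$, which is $(O_\gamma)$. If $\kappa\ge0$, a point with $d_\Sigma(z)=r$ gives $(O_\kappa)$ in the same way. Hence $(O_b)$ holds. If $\gamma=1$, let $z$ tend to a point of $\partial\Omega$ in \eqref{unif}. Then $a(z)\approx1$, and Proposition \ref{ker}, Fatou's lemma and \eqref{necI} give $(I_1)$. If $\kappa=-\alpha\ge0$, letting $z$ tend to a point of $\Sigma$ gives $(I_{-\alpha})$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{signed}}]
The proofs of Theorems \ref{main} and \ref{sub} show that \eqref{PW} holds with uniform constants for the positive measures of norm at most $1$ in each class. The same is then true for sums of three such measures. By Proposition \ref{exist}, for a uniform $\sigma_0$ there is a solution $0\le\overline u\le C\PP[\omega^+]$ with datum $\omega^+$. Applying this to $-g(-\,\cdot)$ gives a solution $-C\PP[\omega^-]\le\underline u\le0$ with datum $-\omega^-$. The map $v\mapsto\G[g(v)]+\PP[\omega]$ preserves order and sends the order interval $[\underline u,\overline u]$ into itself. Its iterates starting from $\underline u$ increase to a solution, by dominated convergence.
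\end{proof}

\section{Doubling case and power case}\label{s6}

\begin{proof}[\textbf{Proof of Theorem \ref{cap}}]
Condition \eqref{dbl} implies \eqref{H}. Taking Legendre transforms in \eqref{dbl}, we get
\begin{equation}\label{dual}
\Lambda^{\pu'}g^*(h)\lesssim g^*(\Lambda h)\lesssim\Lambda^{\pl'}g^*(h)\qquad\text{for }h>0,\ \Lambda\ge1,
\end{equation}
where primes denote conjugate exponents. Let $\omega\ne0$ and write $f_E=\PP[\1_E\omega]$. By Proposition \ref{ker},
\begin{equation}\label{fub}
\int_E\NN[h\phi m]\dd\omega\approx\int_\Omega hf_E\dd m\qquad\text{for }h\ge0 .
\end{equation}
The equivalence of testing and capacity conditions by duality is classical for powers \cite{AP,KV}, and Steps 1 and 2 follow that pattern.

\medskip
\noindent\textbf{Step 1:} \emph{Statement 1 implies statement 3.}
Let $\NN[h\phi m]\ge1$ on $E$, and let $0<\theta<1$. By \eqref{fub}, Young's inequality, convexity, \eqref{sets} and \eqref{dual},
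\[
\omega(E)\le\int g(\theta\sigma_0f_E)\dd m+\int g^*\Big(\frac{Ch}{\theta\sigma_0}\Big)\dd m\le C\theta\,\omega(E)+C_\theta\int g^*(h)\dd m .
\]
Choose $\theta$ small and take the infimum over $h$.

\medskip
\noindent\textbf{Step 2:} \emph{Statement 3 implies statement 2.}
For $h\ge0$ and $t\ge1$,
\[
\omega(\{\NN[h\phi m]>t\})\lesssim\int g^*(h/t)\dd m\lesssim t^{-\pu'}\int g^*(h)\dd m .
\]
Integrating in $t$ and using \eqref{fub}, we obtain $\int hf_E\dd m\le C_1\omega(E)+C_1\int g^*(h)\dd m$. Put $\sigma=1/C_1$ and take $h=g'(\sigma f_E)\1_{\{f_E\le j\}}$, where $g'$ is the right derivative. Then $h$ is bounded, and $\sigma f_Eh-g^*(h)=g(\sigma f_E)\1_{\{f_E\le j\}}$. Letting $j\to\infty$ gives $\int g(\sigma f_E)\dd m\le\omega(E)$. By \eqref{dbl}, statement 2 follows.

\medskip
\noindent\textbf{Step 3:} \emph{Statement 2 implies statement 1.}
By Theorem \ref{main} it suffices to prove \eqref{Tb}. The function $\Gamma(s)=g(s)/s$ is continuous and increases from $0$ to $\infty$. Choose $\eta(t)$ with $\Gamma(\eta(t))=t^{-2}$. By \eqref{dbl},
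\[
\eta(t)\lesssim(r/t)^{2/(\pu-1)}\,\eta(r)\qquad\text{for }r\le t .
\]
Fix $x$ and put $S(t)=\Phi(x,t)\CM_t[\omega](x)$ for $t\le R$. On $B^*(x,t)$ we have $f_{B(x,t)}\gtrsim S(t)$. So statement 2 gives $g(S(t))\lesssim t^{-2}S(t)$, and hence $S(t)\lesssim\eta(t)$ by \eqref{dbl}. Since $\ab<2/(\pu-1)$, \eqref{Phi} yields
\[
\av\omega_{x,r}\lesssim\int_r^R\Big(\frac tr\Big)^{\ab}\eta(t)\frac{\mathrm dt}t+r^{-\ab}\|\omega\|\lesssim\eta(r).
\]
Thus $\Gamma(\av\omega_{x,r})\lesssim r^{-2}$. As $(1+\pu)\alpha<N-k$, estimate \eqref{gvol} holds for $g$. With $F_r=\NN_r[\omega](x)$, the left side of \eqref{Tb} for $\sigma=1$ is therefore
\[
\lesssim F_r\int_0^r\Gamma\big(F_r\Phi(x,t)\big)\,t\dd t\lesssim F_r\,\Gamma(\av\omega_{x,r})\int_0^r\Big(\frac rt\Big)^{\ab(\pu-1)}t\dd t\lesssim F_r .\qedhere
\]
\end{proof}

\begin{remark}\label{rem:crit}
Let $g(s)=s^p$ with $p>1$ and $(p-1)\alpha<2$. Let $\Capa'$ be defined like $\Capa_g$, but with the kernel $\CN'(x,y)=|x-y|^2/V(x,|x-y|)$ in place of $\CN$. The substitution $h=\phi^{p-1}\psi$ shows that $\Capa'$ is comparable to the capacity $\Capa^{p+1,-\alpha(p+1)}_{\NN_{2\alpha},p'}$ of \cite{GN2}. If $\chi=0$, then $\CN\approx\CN'$.

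If $\chi=1$, we still have $\Capa_g\approx\Capa'$. One inequality follows from $\CN\gtrsim\CN'$. For the other, note that $(p+1)\alpha<N$. By H\"older's inequality, the logarithmic term in \eqref{n} contributes $\lesssim\|h\|_{L^{p'}(m)}$ to $\NN[h\phi m]$. Since $\CN'\gtrsim1$, a competitor $h$ for $\Capa_g(E)$ gives the competitor $C(h+\|h\|_{L^{p'}(m)})$ for $\Capa'(E)$. Together with Theorems \ref{main} and \ref{cap} and \eqref{sets}, this shows that \cite[Theorem 1.4]{GN2} holds in the critical case for every $\tau\in\GTM^+(\Omega\setminus\{0\};\phi)$.
\end{remark}

\begin{remark}\label{rem:nocap}
Let $\mu\le0$ and $g(s)=e^{s^2}-1$. Then there is no monotone set function $\mathcal C$ such that $\omega$ is admissible exactly when $\omega(E)\le C_\omega\,\mathcal C(E)$ for all Borel sets $E$.

Suppose that there is one, and fix a ball $B_0\Subset\Omega\setminus\Sigma$ with centre $x_0$. For $E\subset B_0$ with $|E|>0$ we have $\G[\1_E]\lesssim|E|^{2/N}\phi$. By the proof of Theorem \ref{thr} and Corollary \ref{cor}(i), every measure
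\[
\tau=\sum_j2^{-j}|E_j|^{-2/N}\1_{E_j}\dd x,\qquad E_j\subset B_0,
\]
is admissible. This excludes a sequence with $\mathcal C(E_j)<4^{-j}|E_j|^{1-2/N}$, so $\mathcal C(E)\gtrsim|E|^{1-2/N}$ for $E\subset B_0$. The measure $\tau_0=|x-x_0|^{-2}\1_{B_0}\dd x$ satisfies $\tau_0(E)\lesssim|E\cap B_0|^{1-2/N}\lesssim\mathcal C(E)$, so it would be admissible. But $\G[\tau_0]\gtrsim\ln(1/|x-x_0|)$ near $x_0$. Hence $g(\sigma\G[\tau_0])$ is not integrable for any $\sigma>0$, a contradiction.
\end{remark}

\appendix
\section{Kernel estimates}\label{sA}

\begin{proof}[\textbf{Proof of Proposition \ref{ker}}]
Write $W(x,r)=r^2/V(x,r)$. By \eqref{Phi} we have $n\gtrsim W$, and $W(x,t)\le(r/t)^{N-2-2\ab}W(x,r)$ for $t\ge r$. This proves \eqref{n} when $\chi=0$.

When $\chi=1$, we have $W(x,t)=(1+|x|/t)^{N-2}(d(x)+t)^{-2}$ and $n(x,R)\approx1$. Put $d_0=d(0)/2$. For $t\le2R$,
\[
W(x,t)\approx1+(|x|/t)^{N-2}\ \text{ if }d(x)\ge d_0,\qquad W(x,t)\approx t^{2-N}(d(x)+t)^{-2}\ \text{ if }d(x)<d_0 .
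\]
Integration gives \eqref{n}. In the second case we also use $W(x,r)\gtrsim r^{2-N}\gtrsim\ln(2R/r)$.

Let $r=|x-y|$. By \cite[Proposition 4.1]{GN1} (see \cite[Proposition 2.1]{GN2}),
\begin{align*}
G(x,y)\approx{}&r^{2-N}\min\Big\{1,\frac{d(x)d(y)}{r^2}\Big\}\Big(1+\frac r{d_\Sigma(x)}\Big)^\alpha\Big(1+\frac r{d_\Sigma(y)}\Big)^\alpha\\
&+\chi\,(|x||y|)^{-\alpha}\ln^+\frac{d(x)d(y)}{r^2}.
\end{align*}
The first term is $\approx\phi(x)\phi(y)W(x,r)$. The second is $\approx\chi\,\phi(x)\phi(y)\,\ell$, where
\[
\ell=\frac1{d(x)d(y)}\ln^+\frac{d(x)d(y)}{r^2}.
\]
It remains to check that $W+\ell\approx W+\ln(2R/r)$ when $\chi=1$. If $\ell\ne0$, then $d(x)\approx d(y)\gtrsim r$ and $\ell\lesssim d(x)^{-2}\ln(2R/r)$. This is $\lesssim\ln(2R/r)$ if $d(x)\ge d_0$, and $\lesssim W$ otherwise. Conversely, if $d(x)\ge d_0$ and $r\le d_0/4$, then $\ell\gtrsim\ln(2R/r)$. In the remaining cases $W\gtrsim\ln(2R/r)$.

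Finally, by \cite[Theorem 1.2]{GN1} (see \cite[Proposition 2.2]{GN2}), $K(x,y)/\phi(x)$ is comparable to $r^{-N}$ if $y\in\partial\Omega$, to $r^{2+2\alpha-N}$ if $y\in\Sigma$ and $\chi=0$, and to $\ln(2R/r)$ if $y=0$ and $\chi=1$. By \eqref{n}, each of these is $\approx n(y,r)\approx\CN(x,y)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} D. R. Adams and M. Pierre, \emph{Capacitary strong type estimates in semilinear problems}, Ann. Inst. Fourier 41 (1991), 117--135.

\bibitem{BP} P. Baras and M. Pierre, \emph{Crit\`ere d'existence de solutions positives pour des \'equations semi-lin\'eaires non monotones}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 2 (1985), 185--212.

\bibitem{BHV} M.-F. Bidaut-V\'eron, G. Hoang, Q.-H. Nguyen and L. V\'eron, \emph{An elliptic semilinear equation with source term and boundary measure data: the supercritical case}, J. Funct. Anal. 269 (2015), 1995--2017.

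\bibitem{BVi} M.-F. Bidaut-V\'eron and L. Vivier, \emph{An elliptic semilinear equation with source term involving boundary measures: the subcritical case}, Rev. Mat. Iberoamericana 16 (2000), 477--513.

\bibitem{BY} M.-F. Bidaut-V\'eron and C. Yarur, \emph{Semilinear elliptic equations and systems with measure data: existence and a priori estimates}, Adv. Differential Equations 7 (2002), 257--296.

\bibitem{BC} H. Brezis and X. Cabr\'e, \emph{Some simple nonlinear PDE's without solutions}, Boll. Unione Mat. Ital. (8) 1-B (1998), 223--262.

\bibitem{CFV} H. Chen, P. Felmer and L. V\'eron, \emph{Elliptic equations involving general subcritical source nonlinearity and measures}, arXiv:1409.3067.

\bibitem{Fa} M. M. Fall, \emph{Nonexistence of distributional supersolutions of a semilinear elliptic equation with Hardy potential}, J. Funct. Anal. 264 (2013), 661--690.

\bibitem{GN1} K. T. Gkikas and P.-T. Nguyen, \emph{Martin kernel of Schr\"odinger operators with singular potentials and applications to B.V.P. for linear elliptic equations}, Calc. Var. Partial Differential Equations 61 (2022), Paper No. 1.

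\bibitem{GN2} K. T. Gkikas and P.-T. Nguyen, \emph{Semilinear elliptic Schr\"odinger equations involving singular potentials and source terms}, arXiv:2203.01328. (Statement numbers refer to the arXiv version.)

\bibitem{GN3} K. T. Gkikas and P.-T. Nguyen, \emph{Semilinear elliptic equations involving power nonlinearities and Hardy potentials with boundary singularities}, arXiv:2211.04294.

\bibitem{GN4} K. T. Gkikas and P.-T. Nguyen, \emph{Elliptic Schr\"odinger equations with gradient-dependent nonlinearity and Hardy potential singular on manifolds}, arXiv:2501.02605.

\bibitem{GP} K. T. Gkikas and M. Paschalis, \emph{Semilinear Schr\"odinger equations with Hardy potentials involving the distance to a boundary submanifold and gradient source nonlinearities}, arXiv:2406.00354.

\bibitem{GV} A. Grigor'yan and I. E. Verbitsky, \emph{Pointwise estimates of solutions to nonlinear equations for nonlocal operators}, arXiv:1707.09596.

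\bibitem{KV} N. J. Kalton and I. E. Verbitsky, \emph{Nonlinear equations and weighted norm inequalities}, Trans. Amer. Math. Soc. 351 (1999), 3441--3497.

\bibitem{MW} B. Muckenhoupt and R. L. Wheeden, \emph{Weighted norm inequalities for fractional integrals}, Trans. Amer. Math. Soc. 192 (1974), 261--274.

\bibitem{NV} Q.-H. Nguyen and L. V\'eron, \emph{Quasilinear and Hessian type equations with exponential reaction and measure data}, Arch. Ration. Mech. Anal. 214 (2014), 235--267.

\bibitem{Ve} L. V\'eron, \emph{Existence and stability of solutions of general semilinear elliptic equations with measure data}, arXiv:1207.4398.

\end{thebibliography}

\end{document}
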